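\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{Turan}{Tur\'an's Theorem}
\newtheorem*{ES}{Erd\H{o}s--Simonovits Stability Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Isosceles triangles in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_d(n)$ be the largest number of isosceles triangles spanned by $n$ points in $\R^d$.
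The problem of finding $f_d(n)$ was posed by Erd\H{o}s and Purdy (1971).
We determine $f_d(n)$ exactly for every $d\geq 3$ and all sufficiently large $n$.
Each extremal set lies on $\lfloor d/2\rfloor$ mutually orthogonal, concentric circles of equal radius and their common axis.
In particular, $f_3(n)=2n^3/27+4n^2/9+O(n)$ and $f_4(n)=n^3/8+n^2/8+O(n)$.
\end{abstract}

\section{Introduction}
An \emph{isosceles triangle} is a set of three non-collinear points, one of which, called an \emph{apex}, is equidistant from the other two.
Equilateral triangles are included, and each is counted once.
For a finite set $S\subset\R^d$, let $t(S)$ be the number of isosceles triangles contained in $S$, and put
\[ f_d(n):=\max\{t(S) : S\subset\R^d,\ |S|=n\}. \]
We denote the distance between $x$ and $y$ by $|xy|$.
Throughout, $d\geq3$ is fixed, $r:=\lfloor d/2\rfloor$, and implied constants depend only on $d$.

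Erd\H{o}s and Purdy asked for $f_d(n)$ at the end of \cite{EP1} and returned to the question in \cite{EP3}.
Placing two thirds of the points on a circle and the others on its axis, a construction that goes back to them, gives
\[ f_3(n)\geq \frac{2n^3}{27}-O(n^2). \]
In the other direction, any $9$ points in $\R^3$, and any $\binom{d+2}{2}+1$ points in $\R^d$, include three with distinct distances (Croft \cite{Croft}, Blokhuis \cite{Blokhuis}).
By averaging, $f_d(n)/\binom n3$ stays bounded away from $1$.
To our knowledge, the limit of this ratio has not been determined for any $d\geq3$.

We find the exact value of $f_d(n)$ for large $n$.
Define
\[
g(m):=\begin{cases}
m(m-1)/2 & \text{if } m\equiv\pm1\pmod 6,\\
m(m-2)/2 & \text{if $m$ is even},\\
m(3m-7)/6 & \text{if } m\equiv3\pmod 6,
\end{cases}
\]
and let $h(m):=g(m)-1$ if $m\equiv2\pmod 6$, and $h(m):=g(m)$ otherwise.
For odd $d$, let $\Delta_d(n)$ be the minimum of
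\begin{equation}\label{eq:odd}
\sum_{i=1}^r\left(\binom{n_i}{3}-g(n_i)\right)+\binom{\ell}{3}+(n-\ell)\left(\binom{\ell}{2}-\left\lfloor\frac{3\ell}{2}\right\rfloor\right)
\end{equation}
over all integers $n_1,\dots,n_r,\ell\geq4$ with sum $n$.
For even $d$, let $\Delta_d(n)$ be the minimum of
\begin{equation}\label{eq:even}
\sum_{i=1}^r\left(\binom{n_i}{3}-h(n_i)\right)
\end{equation}
over all integers $n_1,\dots,n_r\geq4$ with sum $n-1$.

\begin{maintheorem}\label{thm:exact}
Let $d\geq3$. If $n$ is large enough in terms of $d$, then $f_d(n)=\binom n3-\Delta_d(n)$.
In particular,
\[
f_d(n)=\begin{cases}
\displaystyle\left(1-\frac1{r^2}\right)\binom n3+\frac{n^2}{r}+O(n) & \text{if } d=2r,\\[3ex]
\displaystyle\frac{4r^4}{(2r^2+1)^2}\binom n3+\frac{2r^2(2r+1)}{(2r^2+1)^2}\,n^2+O(n) & \text{if } d=2r+1.
\end{cases}
\]
\end{maintheorem}

For example, $f_3(n)=(n-1)(2n+1)(2n+13)/54$ for all large $n\equiv1,7\pmod{18}$.

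Theorem~\ref{thm:exact} rests on a description of the extremal sets.
Let $V_1,\dots,V_r$ be mutually orthogonal $2$-dimensional subspaces of $\R^d$, and let $o\in\R^d$.
A \emph{frame} with \emph{centre} $o$ consists of circles $\CC_i\subset o+V_i$ centred at $o$, for $i=1,\dots,r$, together with the \emph{axis} $\CL:=o+(V_1+\dots+V_r)^\perp$.
The axis is a line if $d$ is odd, and is $\{o\}$ if $d$ is even.
We write $\rho_i$ for the radius of $\CC_i$, and call the frame \emph{uniform} if all the $\rho_i$ are equal.
Extending a term used by Swanepoel \cite{Sw20} for $d=3$, we call a finite subset of a uniform frame a \emph{suspension}.
Set
\[
(\sigma,\tau):=\begin{cases}
(1/r,\ 0) & \text{if $d$ is even},\\
\bigl(2r/(2r^2+1),\ 1/(2r^2+1)\bigr) & \text{if $d$ is odd},
\end{cases}
\qquad \beta:=\sigma^2+\tau^2.
\]
Then $r\sigma+\tau=1$, and $1-\beta$ is the coefficient of $\binom n3$ in Theorem~\ref{thm:exact}.

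\begin{maintheorem}\label{thm:structure}
Let $d\geq3$, let $n$ be large enough in terms of $d$, and let $S\subset\R^d$ satisfy $|S|=n$ and $t(S)=f_d(n)$.
Then $S$ is a suspension, with $\sigma n+O(1)$ points on each circle and $\tau n+O(1)$ points on the axis.
The centre belongs to $S$ if and only if $d$ is even.
\end{maintheorem}

This in turn is derived from a stability theorem, in which slightly more general frames occur.
A frame is \emph{admissible} if it is uniform, or if $d$ is even and the radii take only two values.

\begin{maintheorem}\label{thm:stability}
For all $d\geq3$ and $\eps>0$ there are $\delta>0$ and $n_0$ with the following property.
If $S\subset\R^d$ has $n\geq n_0$ points and $t(S)\geq(1-\beta-\delta)n^3/6$, then there is an admissible frame with
\[ \bigl||S\cap\CC_i|-\sigma n\bigr|<\eps n\quad(1\leq i\leq r)\qquad\text{and}\qquad\bigl||S\cap\CL|-\tau n\bigr|<\eps n. \]
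\end{maintheorem}

The method comes from Swanepoel's work \cite{Sw20} on the favourite distance problem of Avis, Erd\H{o}s and Pach \cite{AEP}.
From it we take the plan of extracting a circle and its axis from a dense equidistance relation and then bounding what each remaining point can contribute.
We also take the observation that angle doubling governs the coincidences of distances along the axis.
In our problem a point may use any number of distances, so we begin by cutting the set into pieces on which equidistance holds either always or rarely.
The use of orthogonal circles together with Tur\'an-type theorems is due to Lenz and Erd\H{o}s \cite{Erdos60}; see also \cite{Sw09}.
The closest earlier results concern equilateral triangles.
Clemen, Dumitrescu and Liu \cite{CDL} used stability to find their maximum number for even $d\geq6$ and large $n$, and Clemen and Liu \cite{CL} found the order of the second term for odd $d\geq7$.
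The planar problem has a different character, as $f_2(n)=O(n^{2.137})$ by a theorem of Pach and Tardos \cite{PT}, and we do not consider it.

Section~\ref{sec:susp} identifies the best suspensions, which gives the lower bound in Theorem~\ref{thm:exact}.
Section~\ref{sec:leading} contains a short proof that the leading term is correct (Theorem~\ref{thm:leading}).
In Section~\ref{sec:main} we examine near-equality in that proof and deduce the three main theorems.

\section{Suspensions}\label{sec:susp}
We treat the circles and the axis separately and then combine the two counts.
The first lemma amounts to counting three-term progressions on a circle.
Benjamini and Gilboa \cite{BG} solved a closely related problem with a different way of counting.

\begin{lemma}\label{lem:circle}
Let $m\geq4$, and let $A$ range over the $m$-point subsets of a circle.
Let $a(A)$ be the number of antipodal pairs in $A$.
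Then the maximum of $t(A)$ is $g(m)$, and the maximum of $t(A)-a(A)$ is $h(m)$.
\end{lemma}

\begin{proof}
Identify the circle with $\R/\Z$.
A triangle $\{x,y,z\}$ has apex $x$ if and only if $y+z=2x$.
Let $k(x)$ be the number of triangles in $A$ with apex $x$, and let $e(A)$ be the number of equilateral triangles.
The bases of the triangles with a given apex are disjoint, so
\begin{equation}\label{eq:apex}
t(A)=\sum_{x\in A}k(x)-2e(A),\qquad k(x)\leq\left\lfloor\frac{m-1}{2}\right\rfloor.
\end{equation}
This gives $t(A)\leq g(m)$ unless $m\equiv3\pmod6$.

Suppose that $m\equiv3\pmod 6$, and call $x\in A$ \emph{perfect} if $k(x)=(m-1)/2$.
If at most $m/3$ points are perfect, then $t(A)\leq\binom m2-2m/3=g(m)$.
Assume that more than $m/3$ are perfect.
A perfect point $x$ satisfies $2x-A=A$ and $x+1/2\notin A$.
Fix a perfect point $x_0$.
The elements $2x-2x_0$, with $x$ perfect, are then distinct and belong to the group $\{u: A+u=A\}$.
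The order of this group divides the odd number $m$ and exceeds $m/3$, so it equals $m$.
Hence $A$ is a regular $m$-gon, and $t(A)=\binom m2-2m/3=g(m)$.

We next give sets with $t(A)=g(m)$.
For odd $m$, take a regular $m$-gon.
For $m\equiv0,4\pmod6$, a regular $(m+1)$-gon has $\binom{m+1}{2}$ isosceles triangles, of which $3m/2$ contain a given vertex, so deleting one vertex leaves $g(m)$.
None of these sets has an antipodal pair.
For $m\equiv2\pmod6$, take a regular $(m-1)$-gon and add the antipode of one vertex.
The new point is the apex of $(m-2)/2$ triangles, so $t(A)=\binom{m-1}{2}+(m-2)/2=g(m)$ and $a(A)=1$.

It remains to exclude the case $m\equiv2\pmod6$, $t(A)=g(m)$, $a(A)=0$.
Here $m\geq8$.
By \eqref{eq:apex} we have $e(A)=0$, and $2x-A$ contains at least $m-1$ points of $A$ for each $x\in A$.
Put $B:=\{2x:x\in A\}$ and $H:=B-B$, and note that $|B|=m$.
For $u=2x-2y\in H$ we get
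\begin{equation}\label{eq:shift}
|A\cap(A+u)|=|(2x-A)\cap(2y-A)|\geq m-2.
\end{equation}
The sum of $|A\cap(A+u)|$ over all $u\in\R/\Z$ is $m^2$.
Thus $q:=|H|\leq m^2/(m-2)<m+3$, and so $q\in\{m,m+1,m+2\}$.

A standard argument of Freiman shows that $H$ is a group.
If $u=b-b'$ with $b,b'\in B$, then $B-b$ and $B-b'$ both lie in $H$, so $|B\cap(B+u)|\geq2m-q>m/2$.
Therefore $B+u$ meets $B+v$ for all $u,v\in H$, which means that $u-v\in H$.

The cosets of $H$ are regular $q$-gons.
Let $m_1\geq m_2\geq\cdots$ be the sizes of their intersections with $A$.
Summing \eqref{eq:shift} over $H$ gives $mm_1\geq\sum_j m_j^2\geq q(m-2)$.
If $q$ is even, then $m_1\geq m-2>q/2$, contrary to $a(A)=0$.
If $q=m+1$, then $m_1>m-2$, so $A$ misses at most two vertices of some regular $q$-gon.
This polygon is a union of $q/3\geq3$ disjoint equilateral triangles, contrary to $e(A)=0$.
\end{proof}

Now let $d$ be odd, and consider a uniform frame, scaled to have radius $1$.
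Identify $\CL$ with $\R$, with the centre at $0$.
A point $u\in\CL$ is at distance $\sqrt{1+u^2}$ from every point of the circles.
So distinct $u,v\in\CL$ form an isosceles triangle either with all points of the circles or with none.
In the first case we call the pair $\{u,v\}$ \emph{special}.
The map $\varphi$ in the next proof is the predecessor map of \cite{Sw20}.

\begin{lemma}\label{lem:axis}
A set $X\subset\CL$ of $\ell\geq4$ points contains at most $\lfloor3\ell/2\rfloor$ special pairs, and fewer if $0\in X$.
The bound is attained for every $\ell\geq4$.
\end{lemma}

\begin{proof}
The apex is on the circles if and only if $v=-u$.
The apex is $u$ if and only if $(u-v)^2=1+u^2$, that is, if and only if $v\neq0$ and $u=\varphi(v):=(v-1/v)/2$.
The special pairs are therefore the pairs $\{v,-v\}$ and $\{v,\varphi(v)\}$ with $v\neq0$.
If $X$ has $\ell'$ non-zero elements, then it contains at most $\lfloor\ell'/2\rfloor+\ell'$ of them.

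We have $\varphi(\cot\theta)=\cot2\theta$.
Let $X$ consist of the first $\ell$ terms of
\[ \cot\frac{2\pi}{5},\ -\cot\frac{2\pi}{5},\ \cot\frac{\pi}{5},\ -\cot\frac{\pi}{5},\ \cot\frac{\pi}{10},\ -\cot\frac{\pi}{10},\ \cot\frac{\pi}{20},\ \dots \]
Since $\cot(4\pi/5)=-\cot(\pi/5)$, we have $\varphi(X)\subseteq X$.
So $X$ contains $\ell$ pairs $\{v,\varphi(v)\}$, as well as $\lfloor\ell/2\rfloor$ pairs $\{v,-v\}$.
These are all different, because $\varphi(v)=-v$ or $\varphi(\varphi(v))=v$ holds only for $v=\pm\cot(\pi/3)$.
\end{proof}

\begin{proposition}\label{prop:susp}
Consider the $n$-point suspensions $S$ with prescribed numbers $n_i=|S\cap\CC_i|\geq4$.
If $d$ is odd, prescribe also $\ell=|S\cap\CL|\geq4$, and if $d$ is even, require that $o\in S$.
Then the minimum of $\binom n3-t(S)$ equals \eqref{eq:odd} for odd $d$ and \eqref{eq:even} for even $d$.
For odd $d$, no minimiser contains $o$.
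\end{proposition}

\begin{proof}
We count the triples that are not isosceles triangles.
Three points on the circles, but not all on the same circle, are not collinear, and one of them is at distance $\sqrt2\rho_1$ from the other two.
A point of $\CL$ is equidistant from any two points on the circles, and is collinear with them only if it is $o$ and they are antipodal.
So a triple fails exactly when it is one of the following:
\begin{enumerate}
\item[(i)] a non-isosceles triple on a single circle;
\item[(ii)] the centre together with an antipodal pair;
\item[(iii)] three points of $\CL$;
\item[(iv)] a non-special pair in $\CL$ together with a point on the circles.
\end{enumerate}
For even $d$, only (i) and (ii) occur, and we apply the second assertion of Lemma~\ref{lem:circle} to each circle.
For odd $d$, Lemmas~\ref{lem:circle} and~\ref{lem:axis} show that (i), (iii) and (iv) together contribute at least \eqref{eq:odd}, and strictly more if $o\in S$.
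The sets constructed in those lemmas give equality and no triples of type~(ii).
\end{proof}

To estimate $\Delta_d(n)$ for odd $d$ we use the polynomial
\[ \psi(\theta):=3\theta^2-2\theta^3+\frac{(1-\theta)^3}{r^2}. \]
Its derivative is $3(1-\theta)\bigl((2r^2+1)\theta-1\bigr)/r^2$.
So, for odd $d$, the only minimum of $\psi$ on $[0,1]$ is at $\tau$, and $\psi''(\tau)>0$.
Using $1-\tau=2r^2\tau$, we find that $\psi(\tau)=(4r^2+1)\tau^2=\beta$.

\begin{proposition}\label{prop:delta}
The quantity $\binom n3-\Delta_d(n)$ has the expansion stated in Theorem~\ref{thm:exact}.
Every minimiser of \eqref{eq:odd} or \eqref{eq:even} has $n_i=\sigma n+O(1)$, and for odd $d$ also $\ell=\tau n+O(1)$.
\end{proposition}

\begin{proof}
Both $\binom m3-g(m)$ and $\binom m3-h(m)$ equal $m^3/6-m^2+O(m)$.
Let $d$ be odd, and put $x_i=n_i/n$ and $\theta=\ell/n$.
Then \eqref{eq:odd} equals $Pn^3/6-Qn^2+O(n)$, where
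\[ P=\sum_i x_i^3+3\theta^2-2\theta^3,\qquad Q=\sum_i x_i^2+\frac{\theta^2}{2}+2\theta(1-\theta). \]
By convexity, $P\geq\psi(\theta)$, with equality only if all $x_i$ are equal.
Hence the only minimum of $P$ on the simplex $\sum_i x_i+\theta=1$ is at the interior point $(\sigma,\dots,\sigma,\tau)$.
It has value $\beta$, and it is non-degenerate because $\psi''(\tau)>0$ and $\sigma>0$.
The value of $Q$ there is $Q^*=(4r^3+4r^2+\frac12)\tau^2$.

At distance $s/n$ from this point, \eqref{eq:odd} is therefore
\[ \beta n^3/6-Q^*n^2+\Theta(s^2n)+O((s+1)n). \]
Rounding provides a choice with $s=O(1)$.
Thus every minimiser has $s=O(1)$, and $\Delta_d(n)=\beta n^3/6-Q^*n^2+O(n)$.
The expansion follows from $n^3/6=\binom n3+n^2/2+O(n)$ and $Q^*-\beta/2=2r^2(2r+1)\tau^2$.

For even $d$, the same argument with $\theta=0$ and with $n-1$ in place of $n$ gives $n_i=n/r+O(1)$ and
\[ \Delta_d(n)=\frac{(n-1)^3}{6r^2}-\frac{(n-1)^2}{r}+O(n)=\frac1{r^2}\binom n3-\frac{n^2}{r}+O(n). \qedhere \]
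\end{proof}

\section{The leading term}\label{sec:leading}
We need the following classical result.

\begin{Turan}
A graph on $N$ vertices that contains no $K_{r+1}$ has at most $(1-1/r)N^2/2$ edges.
\end{Turan}

For non-empty $A\subset\R^d$, let $D(A)$ be the linear span of $A-A$.
Write $A\to B$ if each point of $A$ is equidistant from all the points of $B$.
In that case $B$ lies on a sphere.
Also, subtracting $|a'b|^2=|a'b'|^2$ from $|ab|^2=|ab'|^2$ gives $\langle a-a',b-b'\rangle=0$.
Since a sphere contains no three collinear points, we obtain
\begin{equation}\label{eq:orth}
A\to B\ \text{ and }\ |B|\geq3\quad\Longrightarrow\quad D(A)\perp D(B)\ \text{ and }\ \dim D(B)\geq2.
\end{equation}

Let $\CF$ be the $(d+2)$-dimensional space of functions $x\mapsto\alpha\|x\|^2+\langle a,x\rangle+b$ on $\R^d$.
For $0<\eta<1$, call a non-empty finite set $A$ \emph{$\eta$-rigid} if each function in $\CF$ vanishes either on all of $A$ or on at most $\eta|A|$ points of $A$.
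Non-degeneracy conditions of this kind are familiar from incidence geometry; see for example \cite{ET}.

\begin{lemma}\label{lem:rigid}
Every non-empty finite set $A\subset\R^d$ has an $\eta$-rigid subset of size at least $\eta^{d+1}|A|$.
\end{lemma}

\begin{proof}
If $A$ is not $\eta$-rigid, replace it by the set of zeros in $A$ of a function that violates the definition, and repeat.
Each step keeps more than an $\eta$-fraction of the points and enlarges the space of functions in $\CF$ that vanish on the set.
This space never contains the constant $1$, so there are at most $d+1$ steps.
\end{proof}

\begin{lemma}\label{lem:allorfew}
Let $A,B,C$ be $\eta$-rigid sets, not necessarily distinct.
Then either $A\to B\cup C$, or at most $3\eta|A||B||C|$ triples $(x,y,z)\in A\times B\times C$ satisfy $|xy|=|xz|$.
\end{lemma}

\begin{proof}
The function $G(x,y,z)=|xy|^2-|xz|^2$ belongs to $\CF$ in each variable separately.
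If it vanishes on all of $A\times B\times C$, then $A\to B\cup C$.
Otherwise choose $(x_0,y_0,z_0)\in A\times B\times C$ where $G\neq0$.
Then $G(x,y_0,z_0)\neq0$ for at least $(1-\eta)|A|$ points $x\in A$.
For each of these, $G(x,y,z_0)\neq0$ for at least $(1-\eta)|B|$ points $y\in B$.
For each such pair, $G(x,y,z)\neq0$ for at least $(1-\eta)|C|$ points $z\in C$.
Finally, $1-(1-\eta)^3\leq3\eta$.
\end{proof}

\begin{theorem}\label{thm:leading}
For every $d\geq3$ we have $f_d(n)\leq(1-\beta)n^3/6+O(n^{3-1/(d+3)})$.
\end{theorem}

\begin{proof}
Let $S$ have $n\geq3^{d+3}$ points, and put $\eta=n^{-1/(d+3)}$.
As long as more than $\eta n$ points remain, use Lemma~\ref{lem:rigid} to remove an $\eta$-rigid subset of size at least $\eta^{d+2}n\geq3$.
We call the removed subsets \emph{classes}.
Let $S'$ be their union, and let $[x]$ be the class containing $x\in S'$.

Call $(x,y,z)\in(S')^3$ \emph{good with apex $x$} if $[x]\to[y]\cup[z]$, and similarly for the other two entries.
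A triple is \emph{bad} if it is not good with any apex.
Of the $6t(S)$ ordered isosceles triangles in $S$, at most $3\eta n^3$ have a vertex outside $S'$.
At most $9\eta n^3$ are bad, by Lemma~\ref{lem:allorfew} applied to each triple of classes and each position of the apex.
So a uniformly random triple in $(S')^3$ satisfies
\begin{equation}\label{eq:bad}
\Prob(\text{bad})\leq1-\frac{6t(S)}{n^3}+12\eta.
\end{equation}
It is enough to show that $\Prob(\text{bad})\geq\beta$.

Define a graph $\Gamma$ on $S'$ by joining $x$ and $y$ if $[x]\to[y]$ or $[y]\to[x]$.
Points in the same class are not adjacent, and the apex of a good triple is adjacent to both other entries.
Call $x$ \emph{thin} if $[x]$ is collinear.
By \eqref{eq:orth}, a thin point in a good triple has to be the apex, and no two thin points are adjacent.
Moreover, the spaces $D([x])$ are mutually orthogonal as $x$ runs through a clique.
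Hence a clique of $r+1$ points needs dimension at least $2r+1$, and at least $2r+2$ if none of its points is thin.

If $d$ is odd, let $W_0$ be the set of thin points.
If $d$ is even, let $W_0=\emptyset$.
In both cases the graph induced on $W:=S'\setminus W_0$ contains no $K_{r+1}$.
Suppose that $W\neq\emptyset$.
For $x\in W$, let $\nu(x)$ be the proportion of points of $W$ that are not adjacent to $x$, including $x$ itself.
Tur\'an's Theorem gives $\Ex\nu\geq1/r$, where the mean is taken over $W$.
A triple $(x,y,z)$ in which $x$ is adjacent to neither $y$ nor $z$ is bad.
Therefore
\begin{equation}\label{eq:turan}
\Prob(\text{bad}\mid W^3)\geq\Ex\nu^2\geq(\Ex\nu)^2\geq\frac1{r^2}.
\end{equation}
This completes the proof for even $d$.

For odd $d$, put $\theta=|W_0|/|S'|$.
Every triple with at least two entries in $W_0$ is bad, and these triples have probability $3\theta^2-2\theta^3$.
Together with \eqref{eq:turan}, this gives
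\begin{equation}\label{eq:psi}
\Prob(\text{bad})\geq\psi(\theta)+\Prob(\text{bad, with exactly one entry in }W_0)\geq\beta. \qedhere
\end{equation}
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
We use the stability form of Tur\'an's Theorem \cite{Simonovits}, which is trivial for $r=1$.

\begin{ES}
Consider a sequence of graphs on $N\to\infty$ vertices with no $K_{r+1}$ and with $(1-1/r-o(1))N^2/2$ edges.
Then the vertices can be partitioned into $r$ parts of size $(1/r+o(1))N$, each of which spans $o(N^2)$ edges.
\end{ES}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take any sequence of sets $S$ with $n=|S|\to\infty$ and $t(S)\geq(1-\beta-o(1))n^3/6$.
It suffices to find admissible frames with $|S\cap\CC_i|=\sigma n+o(n)$ and $|S\cap\CL|=\tau n+o(n)$.
We keep the notation from the proof of Theorem~\ref{thm:leading}, and ``almost all'' means all but a proportion $o(1)$.

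\emph{Step 1: a partition.}
By \eqref{eq:bad} we have $\Prob(\text{bad})\leq\beta+o(1)$.
For odd $d$, \eqref{eq:psi} then forces $\theta=\tau+o(1)$, and shows that almost all triples in $W_0\times W\times W$ are good.
The apex of such a good triple is its thin entry.
For both parities, the inequalities in \eqref{eq:turan} hold with equality up to $o(1)$.
In particular $\Ex\nu=1/r+o(1)$.
The Stability Theorem gives a partition $W=W_1\cup\dots\cup W_r$ in which each part has $\sigma n+o(n)$ points and spans $o(n^2)$ edges.

Almost all triples inside a single part span no edge, and so are bad.
They make up a proportion $1/r^2+o(1)$ of $W^3$, so almost all the other triples in $W^3$ are good.
If a good triple $(x,y,z)$ has $y$ and $z$ non-adjacent, then its apex is $x$.
Let $I=\{1,\dots,r\}$ for even $d$, and $I=\{0,1,\dots,r\}$ for odd $d$.
Note that $|I|\geq2$.
We have shown that $[x]\to[y]\cup[z]$ for almost all $(x,y,z)$ in each of the sets
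\begin{align*}
&W_j\times W_i\times W_i &&(i\geq1,\ j\in I\setminus\{i\}),\\
&W_0\times W_i\times W_j &&(i,j\geq1,\ d\text{ odd}).
\end{align*}

\emph{Step 2: the circles.}
Choose $x_j\in W_j$ independently and uniformly for $j\in I$, and put $B_j=[x_j]$.
Define
\begin{align*}
W_i'&=\{y\in W_i: B_j\to[y]\cup B_i\text{ for all }j\in I\setminus\{i\}\}\qquad(i\geq1),\\
W_0'&=\{x\in W_0: [x]\to B_i\cup B_j\text{ for all }i,j\geq1\}.
\end{align*}
By Step~1, the expectation of $\sum_{j\in I}|W_j\setminus W_j'|$ is $o(n)$.
Fix a choice for which this sum is $o(n)$.

For $i\geq1$ put $U_i=B_i\cup W_i'$.
Since $W_i'\neq\emptyset$, we have $B_j\to U_i$ for all $j\in I\setminus\{i\}$.
By \eqref{eq:orth}, the spaces $V_j:=D(B_j)$, $j\in I$, are mutually orthogonal, and $\dim V_i\geq2$ for $i\geq1$.
For odd $d$ we also have $\dim V_0=1$.
Counting dimensions shows that $\dim V_i=2$ for $i\geq1$ and that $\R^d=\bigoplus_{j\in I}V_j$.
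As $D(U_i)$ is orthogonal to every $V_j$ with $j\neq i$, it equals $V_i$.
The set $U_i$ also lies on a sphere.
Hence it lies on a circle $\CC_i$, with centre $o_i$ and radius $\rho_i$ say, in the plane $o_i+V_i$.

\emph{Step 3: the centres and radii.}
Every point equidistant from the points of $B_i$ lies in $o_i+V_i^\perp$.
For $j\geq1$ with $j\neq i$, this flat contains $B_j$, hence the plane of $\CC_j$, and hence $o_j$.
It follows that all the centres lie in $\CL:=\bigcap_{i\geq1}(o_i+V_i^\perp)$.

If $d$ is odd, then $\CL$ is a line.
Each $x\in W_0'$ is equidistant from all points of $B_1\cup\dots\cup B_r$.
So $x\in\CL$, and $|xo_i|^2+\rho_i^2$ does not depend on $i$.
The difference of two of these expressions is an affine function of $x\in\CL$ that vanishes at more than one point.
Thus the centres coincide and the radii are equal.

If $d$ is even, then $\CL$ is a single point, so again the centres coincide.
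Points of $\CC_i$ and $\CC_j$, $i\neq j$, are at distance $(\rho_i^2+\rho_j^2)^{1/2}$.
If $\rho_i,\rho_j,\rho_k$ were distinct, then every triple in $W_i'\times W_j'\times W_k'$ would have three different distances and so be bad, contrary to Step~1.

In both cases the frame is admissible.
Its components are disjoint and contain the sets $W_j'$, which cover all but $o(n)$ points of $S$.
This gives the required cardinalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix a small $\eps>0$, and let $n$ be large in terms of $\eps$.
Propositions~\ref{prop:susp} and~\ref{prop:delta} give $t(S)\geq(1-\beta)n^3/6-O(n^2)$.
So Theorem~\ref{thm:stability} supplies an admissible frame that contains all but $O(\eps n)$ points of $S$.
Take its centre as the origin.
For $p\in\R^d$, say that a pair $\{x,y\}\subseteq S\setminus\{p\}$ \emph{counts for $p$} if $\{p,x,y\}$ is an isosceles triangle, and let $\deg p$ be the number of these pairs.

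\emph{Step 1: a new point on a circle.}
Let $q\in\CC_1\setminus S$.
As the frame is admissible, any three points on its circles form an isosceles triangle unless they lie on the same circle.
For odd $d$, so do two points on the circles together with a point of $\CL\setminus\{o\}$.
Hence, with $O(n)$ exceptions, a pair on the frame counts for $q$ unless it lies in $\CC_1$ or in $\CL$.
Therefore
\begin{equation}\label{eq:new}
\deg q\geq(1-\sigma^2-\tau^2)\frac{n^2}{2}-O(\eps n^2)=(1-\beta)\frac{n^2}{2}-O(\eps n^2).
\end{equation}

\emph{Step 2: a point off the frame.}
Suppose that $p\in S$ is not on the frame.
Write $p=p_0+p_1+\dots+p_r$ with $p_0\in\CL$ and $p_i\in V_i$.
The set $J=\{j\geq1:p_j\neq0\}$ is not empty.
For $j\in J$, every sphere centred at $p$ meets $\CC_j$ in at most two points.

Let $K$ be $\CL$ or one of the circles $\CC_j$ with $j\in J$.
For each $x\in S\cap K$, at most four points $y\in K$ satisfy $|py|=|px|$ or $|xy|=|px|$.
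Every pair in $K$ that counts for $p$ has this form in one of its two orders.
So only $O(n)$ pairs inside $K$ count for $p$.

Next let $j\in J$, and let $K$ be any component of the frame other than $\CC_j$.
For $x\in\CC_j$ and $y\in K$ we have $|xy|^2=\rho_j^2+\|y\|^2$, which does not depend on $x$.
So for each $y$, at most four points $x$ satisfy $|px|=|py|$ or $|px|=|xy|$.
The third possibility, $|py|=|xy|$, is equivalent to
\[ \|p\|^2-2\langle p,y\rangle=\rho_j^2. \]
If this holds for three points $y\in K$, then
\begin{equation}\label{eq:exception}
p\perp D(K)\quad\text{and}\quad\|p\|=\rho_j.
\end{equation}
Thus only $O(n)$ pairs between $\CC_j$ and $K$ count for $p$, unless \eqref{eq:exception} holds.

If $J$ contains two indices $j$ and $k$, then \eqref{eq:exception} fails for $K=\CC_k$.
Hence only $O(n)$ pairs inside $\CC_j\cup\CC_k$ or inside $\CL$ count for $p$.
These two sets contain $(\beta+3\sigma^2)n^2/2+O(\eps n^2)$ pairs of $S$ in total.

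If $J=\{j\}$, then $p=p_0+p_j$.
Take $K=\CL$ for odd $d$, and take $K$ to be another circle for even $d$, in which case $p_0=0$.
Either way, \eqref{eq:exception} would give $p\in\CC_j$, so it fails.
Hence only $O(n)$ pairs inside $\CC_j$, inside $\CL$, or between $\CC_j$ and $K$ count for $p$.
The total number of such pairs of $S$ is $(\beta+c)n^2/2+O(\eps n^2)$, where $c=2\sigma\tau$ for odd $d$ and $c=2\sigma^2$ for even $d$.

Since $0<c\leq3\sigma^2$, in all cases
\[ \deg p\leq(1-\beta-c)\frac{n^2}{2}+O(\eps n^2). \]
Replacing $p$ by $q$ changes $t(S)$ by at least $\deg q-n-\deg p$.
By \eqref{eq:new}, this is positive when $\eps$ is small, contrary to the maximality of $t(S)$.
So $S$ is contained in the frame.

\emph{Step 3: the centre and the sizes.}
Let $d$ be even.
Dilate each circle about $o$, together with its points, to radius $1$, and call the resulting suspension $S^*$.
The list in the proof of Proposition~\ref{prop:susp} shows that no isosceles triangle is lost, so $S^*$ is also extremal.

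Suppose that $o\notin S$.
A point of $S^*$ on the first circle lies in only $O(n)$ isosceles triangles within that circle, and so in at most $\binom{n-1}{2}-\Omega(n^2)$ altogether.
If we move it to $o$, it lies in at least $\binom{n-1}{2}-n$, a contradiction.
Thus $o\in S$.
If $\rho_i\neq\rho_j$, then a triangle $oxy$ with $x\in\CC_i$ and $y\in\CC_j$ is not isosceles, whereas its image in $S^*$ is.
This would give $t(S^*)>t(S)$, so the frame is uniform.

For odd $d$ the frame is uniform from the start.
In both cases, $S$ is therefore a suspension to which Proposition~\ref{prop:susp} applies.
Since $S$ is extremal, the numbers of its points on the components minimise \eqref{eq:odd} or \eqref{eq:even}, and $o\notin S$ for odd $d$.
Proposition~\ref{prop:delta} gives the stated sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Proposition~\ref{prop:susp} provides a suspension with $\binom n3-\Delta_d(n)$ isosceles triangles.
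By Theorem~\ref{thm:structure}, for large $n$ every extremal set satisfies the hypotheses of that proposition, so it has no more.
The expansions were obtained in Proposition~\ref{prop:delta}.
\end{proof}

For $d=3$ and large $n$, the formula becomes
\[ f_3(n)=\max_{m+\ell=n}\left(\ell\binom m2+m\left\lfloor\frac{3\ell}{2}\right\rfloor+g(m)\right). \]
The expression in brackets is at most $(\ell+1)\binom m2+3\ell m/2$, with equality when $\ell$ is even and $m\equiv\pm1\pmod6$.
If $n\equiv1\pmod3$, then comparing consecutive values shows that this upper bound is largest at $m=(2n+1)/3$.
When $n\equiv1,7\pmod{18}$, this choice meets both conditions for equality and gives the value quoted in the introduction.

\end{document}
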